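\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}{Conjecture}
\newtheorem{DEF}{Definition}
\newtheorem{CLA}{Claim}[section]
\newtheorem{REM}{Remark}
\newcommand{\D}{\Delta}
\newcommand{\din}{d^{\mathrm{in}}}
\newcommand{\dout}{d^{\mathrm{out}}}

\begin{document}

\title{Edge-colorings of multigraphs beyond the\\ Goldberg--Seymour theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a loopless multigraph with maximum degree $\D$, multiplicity $\mu$ and density $\rho$. By the Goldberg--Seymour theorem, $G$ has a proper $k$-edge-coloring whenever $k\ge\rho$ and $k\ge \D+1$. We go past the restriction $k\ge\D+1$ in two ways. First, we allow arbitrary degrees and ask that every color appear between $g(v)$ and $f(v)$ times at each vertex $v$. We show that the natural degree and parity conditions are sufficient, provided that $d(v)/k$ never equals an odd bound $g(v)$ or $f(v)$. The case $g\equiv0$, $f\equiv1$ is the Goldberg--Seymour theorem, which our proof uses. Other cases prove Gupta's co-density conjecture, the $f$-coloring conjecture of Nakano, Nishizeki and Saito, and the defective coloring conjecture of Aboulker, Aubian and Huang. Second, we show that $\chi'=\D$ whenever $\rho\le\D-C\sqrt{\mu\D\log(2\D/\mu)}$, where $C$ is an absolute constant. Hence Goldberg's density conjecture holds asymptotically for graphs with $\mu=o(\D)$.
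\end{abstract}

\emph{\textbf{Keywords.}} Chromatic index; density; critical graph; $f$-coloring; cover index; $T$-join

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed unless the graph is called simple. For a graph $G$ with vertex set $V$, we write $d(v)$ for the degree of $v$, and $\delta$, $\D$, $\mu$, $\chi'$ for the minimum degree, maximum degree, multiplicity and chromatic index. For $X\subseteq V$, let $E(X)$ be the set of edges with both ends in $X$, and let $\partial(X)$ be the set of edges with exactly one end in $X$. For a function $h$ and a set $X$, put $h(X)=\sum_{x\in X}h(x)$. We write $[k]=\{1,\dots,k\}$, and logarithms are natural. The {\bf density} of $G$ is
\[
\rho=\max_{X\subseteq V,\ |X|\ge2}\left\lceil\frac{|E(X)|}{\lfloor|X|/2\rfloor}\right\rceil .
\]
Every graph satisfies $\chi'\ge\max\{\D,\rho\}$. Goldberg~\cite{Gol73} and Seymour~\cite{Sey79} conjectured the following near converse, which was proved by Chen, Jing and Zang~\cite{CJZ}. Algorithmic versions are given in~\cite{CHYZ,Jing}.

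\begin{THM}[Chen, Jing and Zang]\label{GS}
Every graph satisfies $\chi'\le\max\{\D+1,\rho\}$.
\end{THM}

An important step toward this theorem was the paper of Chen and Jing~\cite{CJ}. They consider a critical graph $G$ with $\chi'=k+1$ and $k\ge\D+1$, together with a proper $k$-edge-coloring of $G-e$. A vertex set is {\bf elementary} if no color is missing at two of its vertices. Their main theorem says that, when $\chi'\ne\rho$, extended Tashkinov trees satisfying two conditions, MP and R1, are elementary. They deduced the conjecture for $\D\le39$ and for $\chi'\ge\D+\sqrt[3]{\D/4}$. Theorem~\ref{GS} has since superseded these results, as it implies that $V$ itself is elementary. All of this work requires every degree to be smaller than the number of colors. Three old conjectures concern what happens otherwise.

Let $f$ be a positive integer function on $V$. An {\bf $f$-coloring} is an edge-coloring in which each color appears at most $f(v)$ times at each vertex $v$. Let $\chi'_f$ be the least number of colors in an $f$-coloring, and put
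\[
\D_f=\max_{v}\left\lceil\frac{d(v)}{f(v)}\right\rceil,\qquad
\rho_f=\max_{|X|\ge2}\left\lceil\frac{|E(X)|}{\lfloor f(X)/2\rfloor}\right\rceil .
\]

\begin{CON}[Nakano, Nishizeki and Saito~\cite{NNS}, 1988]\label{con:f}
$\chi'_f\le\max\{\D_f+1,\rho_f\}$.
\end{CON}

These colorings were introduced by Hakimi and Kariv~\cite{HK}, who settled the case in which $f$ takes only even values; see~\cite{Hao,Wd} for later work. For constant $f$, Aboulker, Aubian and Huang~\cite{AAH} conjectured the sharper bound $\chi'_f\le\max\{\lceil(\D+1)/f\rceil,\rho_f\}$. Chen and Fiujlaali~\cite{CF} recently verified it under a condition on the odd girth.

The {\bf cover index} $\xi$ is the largest number of colors in an edge-coloring in which every color appears at every vertex. The {\bf co-density} $\Phi$ is the minimum of $2|E(X)\cup\partial(X)|/(|X|+1)$ over all sets $X$ of odd size at least $3$. Counting gives $\xi\le\min\{\delta,\lfloor\Phi\rfloor\}$.

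\begin{CON}[Gupta~\cite{Gupta}, 1978]\label{con:G}
$\xi\ge\min\{\delta-1,\lfloor\Phi\rfloor\}$.
\end{CON}

Using Theorem~\ref{GS}, Cao, Chen, Ding, Jing and Zang~\cite{CCDJZ} proved this when $\Phi$ is not an integer. Chen and Shan~\cite{CS} proved it when $\mu\le2$ and when the right side is at most $6$.

The third conjecture is about $\chi'$ itself. If $\rho\le\D$, then Theorem~\ref{GS} leaves both $\D$ and $\D+1$ as possible values.

\begin{CON}[Goldberg~\cite{Gol84}, 1984]\label{con:D}
If $\rho\le\D-1$, then $\chi'=\D$.
\end{CON}

Chen, Ma, Su and Wang~\cite{CMSW} verified this for $\D\le5$. For larger $\D$, partial results come from lower bounds on the average degree of critical graphs. The bound $(2\D+2)/3$ of~\cite{Avg} gives the conclusion when $\rho<(2\D+2)/3$. For simple graphs, the bound of Cao and Chen~\cite{CC} gives it when $\rho\le\frac34\D-O(1)$; further bounds on the average degree appear in~\cite{Two}.

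In this paper we extend Theorem~\ref{GS} to arbitrary degrees and to arbitrary upper and lower bounds on the color classes. The extension proves Conjectures~\ref{con:f} and~\ref{con:G}, as well as the conjecture of~\cite{AAH}. By a separate argument, we obtain the conclusion of Conjecture~\ref{con:D} for $\rho\le(1-o(1))\D$ whenever $\mu=o(\D)$. We do not prove Conjecture~\ref{con:D} in full. Both theorems are stated in Section~\ref{sec:main}, together with their applications. Section~\ref{sec:round} contains three rounding lemmas, which are used in Section~\ref{sec:sparse} to prove the result on Conjecture~\ref{con:D}. The main theorem is proved in Section~\ref{sec:proof}.

\section{Colorings with degree bounds and their applications}\label{sec:main}

A {\bf $k$-coloring} of $G$ is any map from its edge set to $[k]$, where $k\ge1$. Given such a map, $d_\alpha(v)$ denotes the number of edges of color $\alpha$ at $v$.

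\begin{DEF}
Let $g$ and $f$ be nonnegative integer functions on $V$. A {\bf $(k,g,f)$-coloring} is a $k$-coloring with $g(v)\le d_\alpha(v)\le f(v)$ for all $v$ and $\alpha$. The {\bf slacks} of the bounds $f(v)$ and $g(v)$ are, respectively,
\[
s^+(v)=kf(v)-d(v)\qquad\text{and}\qquad s^-(v)=d(v)-kg(v).
\]
A vertex is {\bf rigid} if one of its two bounds is odd and has slack $0$.
\end{DEF}

\begin{DEF}
We consider the following degree condition and parity condition.
\begin{itemize}
\item[{\bf D.}] $s^+(v)\ge0$ and $s^-(v)\ge0$ for every vertex $v$.
\item[{\bf P.}] $|\partial(A\cup B)|+s^+(A)+s^-(B)\ge k$ for all disjoint $A,B\subseteq V$ with $f(A)+g(B)$ odd.
\end{itemize}
\end{DEF}

\begin{LEM}\label{nec}
If $G$ has a $(k,g,f)$-coloring, then conditions D and P hold.
\end{LEM}
\begin{proof}
Condition D is clear. Let $A,B$ be as in P, and let $\alpha$ be a color. If $\alpha$ does not appear on $\partial(A\cup B)$, then $d_\alpha(A\cup B)$ is even. Hence the nonnegative integer $(f(A)-d_\alpha(A))+(d_\alpha(B)-g(B))$ is odd, and so at least $1$. Thus every color contributes at least $1$ to the left side of P.
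\end{proof}

Our main result is the converse.

\begin{THM}\label{main}
Suppose that no vertex of $G$ is rigid. Then $G$ has a $(k,g,f)$-coloring if and only if conditions D and P hold.
\end{THM}

The hypothesis cannot be dropped: the Petersen graph satisfies D and P with $k=3$ and $g\equiv f\equiv1$, but it has no proper $3$-edge-coloring. For $g\equiv0$ and $f\equiv1$, a vertex is rigid exactly when it has degree $k$, and Theorem~\ref{main} becomes Theorem~\ref{GS}. Since the proof uses Theorem~\ref{GS}, it does not give a new proof of that case.

For a positive integer function $f$, let $\D_f^*$ be the least positive integer $k$ such that $d(v)\le kf(v)$ for all $v$, with strict inequality whenever $f(v)$ is odd. Then $\D_f^*\le\D_f+1$, and $\D_f^*\le\lceil(\D+1)/f\rceil$ if $f$ is constant. So the next result implies both Conjecture~\ref{con:f} and the conjecture of~\cite{AAH}.

\begin{COR}\label{fcol}
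Every graph satisfies $\chi'_f\le\max\{\D_f^*,\rho_f\}$.
\end{COR}
\begin{proof}
Let $k=\max\{\D_f^*,\rho_f\}$ and $g\equiv0$. Then D holds and no vertex is rigid. Let $A,B$ be disjoint with $f(A)$ odd. Since $s^-(v)=d(v)$, we have $|\partial(A\cup B)|+s^-(B)\ge|\partial(A)|$. Moreover,
\[
|\partial(A)|+s^+(A)=kf(A)-2|E(A)|\ge k,
\]
where the inequality is trivial if $|A|=1$ and follows from $k\ge\rho_f$ otherwise. So P holds, and Theorem~\ref{main} applies.
\end{proof}

The next corollary extends the main theorem of~\cite{CJ} to every $f$. For $f\equiv1$ it is the known statement that the whole vertex set is elementary.

\begin{COR}\label{elem}
Let $k\ge\D_f^*$. Suppose that $\chi'_f(G)>k$ and that $\chi'_f(H)\le k$ for every proper subgraph $H$ of $G$. Then $f(V)$ is odd, and for every edge $e$ and every $f$-coloring of $G-e$ with $k$ colors, each color $\alpha$ satisfies $\sum_{v}(f(v)-d_\alpha(v))=1$.
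\end{COR}
\begin{proof}
By Corollary~\ref{fcol}, some set $X$ has $|E(X)|>k\lfloor f(X)/2\rfloor$. As $2|E(X)|\le kf(X)$, the number $f(X)$ is odd. The subgraph induced by $X$ has no $f$-coloring with $k$ colors, so $X=V$. Thus $G-e$ has at least $k(f(V)-1)/2$ edges. Each color class has at most $(f(V)-1)/2$ edges, and therefore exactly this many.
\end{proof}

\begin{COR}\label{gupta}
Every graph satisfies $\xi\ge\min\{\delta-1,\lfloor\Phi\rfloor\}$.
\end{COR}
\begin{proof}
Let $k$ be the right side; we may assume $k\ge1$. Put $g\equiv1$ and $f(v)=d(v)+1$. Then $s^-(v)\ge1$ and $s^+(v)\ge k$ for all $v$. So D holds, no vertex is rigid, and P holds whenever $A\ne\emptyset$. If $A=\emptyset$ and $|B|$ is odd, then
\[
|\partial(B)|+s^-(B)=2|E(B)\cup\partial(B)|-k|B|\ge k,
\]
by $k\le\delta$ if $|B|=1$ and by $k\le\Phi$ otherwise. Now apply Theorem~\ref{main}.
\end{proof}

A $k$-coloring is {\bf equitable} if $|d_\alpha(v)-d_\beta(v)|\le1$ for all $v$, $\alpha$ and $\beta$. Hilton and de Werra~\cite{HdW94} proved that a simple graph has such a coloring if $k$ divides none of its degrees. The following special case of Theorem~\ref{main} gives the answer for multigraphs.

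\begin{COR}
Suppose that no degree of $G$ is an odd multiple of $k$. Then $G$ has an equitable $k$-coloring if and only if P holds for $g(v)=\lfloor d(v)/k\rfloor$ and $f(v)=\lceil d(v)/k\rceil$.
\end{COR}

Proper colorings with $k=\D$ always involve rigid vertices, so Theorem~\ref{main} does not apply to them. Our second theorem treats this case.

\begin{THM}\label{sparse}
There is an absolute constant $C$ such that $\chi'=\D$ for every graph with at least one edge and
\[
\rho\le\D-C\sqrt{\mu\D\log(2\D/\mu)}.
\]
\end{THM}

Together with Theorem~\ref{GS}, this shows that $\chi'=\max\{\D,\rho\}$ unless
\[
\D-C\sqrt{\mu\D\log(2\D/\mu)}<\rho\le\D .
\]

\begin{COR}
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is $\eta>0$ such that every graph with $\mu\le\eta\D$ and $\rho\le(1-\varepsilon)\D$ has $\chi'=\D$.
\item[(b)] Every simple graph with $\chi'=\D+1$ has a subgraph of average degree at least $\D-C\sqrt{\D\log(2\D)}-2$.
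\end{enumerate}
\end{COR}
\begin{proof}
Part (a) holds because $x\log(2/x)\to0$ as $x\to0$. For (b), let $a$ be the largest average degree of a subgraph. For $|X|\ge2$ we have
\[
\frac{2|E(X)|}{|X|-1}\le\min\left\{|X|,\ a+\frac a{|X|-1}\right\}\le a+1 .
\]
So $\rho\le a+2$, and Theorem~\ref{sparse} gives the result.
\end{proof}

\section{Rounding lemmas}\label{sec:round}

The three lemmas in this section are standard. A family of sets is {\bf laminar} if any two of its members are disjoint or nested.

\begin{LEM}\label{laminar}
Let $\mathcal L_1,\mathcal L_2$ be laminar families of subsets of a finite set $E$, and let $x\in[0,1]^E$. Then some $F\subseteq E$ satisfies $\lfloor x(S)\rfloor\le|F\cap S|\le\lceil x(S)\rceil$ for all $S\in\mathcal L_1\cup\mathcal L_2$.
\end{LEM}
\begin{proof}
The incidence matrix of the union of two laminar families is totally unimodular~\cite[Chapter 41]{Sch}. So these inequalities define an integral polytope in $[0,1]^E$, which is nonempty because it contains $x$.
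\end{proof}

\begin{LEM}\label{factor}
Let $B$ be a bipartite graph and $W\subseteq V(B)$, and let $b$ be an integer function on $W$. Suppose that
\[
\sum_{v\in U}\left|b(v)-\tfrac12d_B(v)\right|\le\tfrac12|\partial_B(U)|\qquad\text{for all }U\subseteq W.
\]
Then $B$ has a set $F$ of edges with $d_F(v)=b(v)$ for all $v\in W$.
\end{LEM}
\begin{proof}
Direct all edges from the first side to the second. For $v\in W$, put $a(v)=b(v)-d_B(v)/2$ on the first side and $a(v)=d_B(v)/2-b(v)$ on the second. Then $|a(U)|\le|\partial_B(U)|/2$ for all $U\subseteq W$. Apply the max-flow min-cut theorem, with the vertices outside $W$ identified. It gives a flow $z$ with values in $[-\frac12,\frac12]$ and net outflow $a(v)$ at each $v\in W$. The vector $x=\frac12+z$ then sums to $b(v)$ over the edges at each $v\in W$. Apply Lemma~\ref{laminar} to $x$ and the stars centered on the two sides.
\end{proof}

The last lemma is a form of the theorem of Beck and Fiala~\cite{BF}, with their proof.

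\begin{LEM}\label{BF}
Let $E$ be a finite set, and let $x:E\times[m]\to[0,1]$ satisfy $\sum_ix(e,i)=1$ for all $e\in E$. Let $\mathcal S$ be a family of subsets of $E\times[m]$ such that each pair lies in at most $r$ members. Then there is $y:E\times[m]\to\{0,1\}$ that vanishes wherever $x$ does, satisfies $\sum_iy(e,i)=1$ for all $e$, and has $|y(S)-x(S)|\le2r$ for all $S\in\mathcal S$.
\end{LEM}
\begin{proof}
Start with $y=x$. Suppose that $y$ has $N>0$ fractional coordinates. At most $N/2$ elements $e$ have a fractional coordinate, and fewer than $N/2$ members of $\mathcal S$ contain more than $2r$ fractional coordinates. So we can move the fractional coordinates in a nonzero direction that preserves all the corresponding sums. Move until another coordinate reaches $0$ or $1$, and repeat. The sum $y(S)$ stays fixed until $S$ has at most $2r$ fractional coordinates, and afterwards it changes by at most $2r$ in total.
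\end{proof}

\section{Graphs of small density}\label{sec:sparse}

We prove Theorem~\ref{sparse} by cutting the graph into bipartite graphs whose maximum degrees add up to $\D$. K\"onig's theorem, that bipartite graphs have $\chi'=\D$, then finishes the proof. A random bipartition followed by K\"onig's theorem was used for dense regular graphs by Perkovi\'c and Reed~\cite{PR}. Here we use many bipartitions, and the gap between $\rho$ and $\D$ lets us correct the degrees exactly.

\begin{DEF}
A {\bf $(k,\sigma)$-graph} is a graph with an orientation and a division of its vertices into {\bf inner} and {\bf outer} ones, such that every edge has an inner end, every outer vertex has degree at most $1$, and every inner vertex $v$ satisfies $d(v)=k$ and $\din(v)-\dout(v)\ge\sigma$.
\end{DEF}

We use two tools from probability; see~\cite{AS}. Hoeffding's inequality says that a sum of at most $n$ independent random variables with values in $[0,c]$ differs from its mean by more than $\lambda$ with probability at most $2\exp(-2\lambda^2/(nc^2))$. The local lemma says that a finite family of events can all be avoided if each has probability at most $p_0$ and is mutually independent of all but at most $D$ others, where $\mathrm e\,p_0(D+1)\le1$.

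\begin{LEM}\label{core}
Let $k$ be sufficiently large and let $\sigma\ge7000\sqrt{k\log k}$. Then every $(k,\sigma)$-graph with multiplicity at most $15$ has a proper $k$-edge-coloring.
\end{LEM}
\begin{proof}
Put $m=\lceil100\log k\rceil$ and $\lambda=120\sqrt{k\log k}/m$. As $k$ is large, $\lambda\ge8$. Give each vertex $v$ independent uniform random bits $c_0(v),\dots,c_m(v)$. For an edge $e=uv$, let $I(e)=\{i\in[m]:c_i(u)\ne c_i(v)\}$. Call $e$ \emph{flexible} if $c_0(u)\ne c_0(v)$, and \emph{bad} if $|I(e)|<m/4$. An edge is bad with probability $\pi\le2\mathrm e^{-m/8}\le k^{-12}$.

For $i\in[m]$, let $x(e,i)=1/|I(e)|$ if $e$ is not bad and $i\in I(e)$, and let $x(e,i)=0$ otherwise. Then $0\le x(e,i)\le4/m$. By symmetry, $x(e,i)$ has mean $p=(1-\pi)/m$, and $1/(2m)\le p\le1/m$.

For each inner vertex $v$ and each $i\in[m]$, consider three sets of pairs $(e,i)$. In the first, $e$ ranges over all edges at $v$; in the second, over the flexible edges entering $v$; and in the third, over the flexible edges leaving $v$. Condition on the bits of $v$. The sums of $x$ over these three sets have means
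\begin{equation}\label{means}
pk,\qquad \tfrac12p\,\din(v),\qquad \tfrac12p\,\dout(v).
\end{equation}
Group the terms by the other end of $e$. Each sum is then a sum of at most $k$ independent variables with values in $[0,60/m]$. By Hoeffding's inequality, it differs from its mean by more than $\lambda$ with probability at most $2k^{-8}$.

Let $A_v$ be the event that some edge at $v$ is bad, or that one of the $3m$ sums at $v$ differs from its value in~\eqref{means} by more than $\lambda$. Its probability is at most $k^{-11}+6mk^{-8}\le k^{-3}$. It is determined by the bits of $v$ and its neighbors, so it is mutually independent of all but at most $k^2$ other events $A_u$. By the local lemma, we can fix the bits so that no $A_v$ occurs.

Now no edge is bad, so $\sum_ix(e,i)=1$ for every edge $e$. Each pair $(e,i)$ lies in at most four of the sets above. Lemma~\ref{BF} therefore gives a partition $E_1,\dots,E_m$ of the edges, with $i\in I(e)$ for all $e\in E_i$, and with the following property. If $B_i$ is the spanning subgraph formed by the flexible edges of $E_i$, then every inner vertex $v$ satisfies
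\begin{equation}\label{est}
|d_{E_i}(v)-pk|\le2\lambda,\quad
|\din_{B_i}(v)-\tfrac12p\,\din(v)|\le2\lambda,\quad
|\dout_{B_i}(v)-\tfrac12p\,\dout(v)|\le2\lambda .
\end{equation}

Let $t=\lfloor3pk/4\rfloor$. Fix $i$, and put $b(v)=d_{E_i}(v)-t$ for inner $v$. By~\eqref{est}, we have $|b(v)-pk/4|\le3\lambda$ and $|d_{B_i}(v)/2-pk/4|\le2\lambda$. Hence $|b(v)-d_{B_i}(v)/2|\le5\lambda$. Also $p\sigma\ge\sigma/(2m)\ge28\lambda$, so every set $U$ of inner vertices satisfies
\[
|\partial_{B_i}(U)|\ge\sum_{v\in U}\bigl(\din_{B_i}(v)-\dout_{B_i}(v)\bigr)\ge(\tfrac12p\sigma-4\lambda)|U|\ge10\lambda|U| .
\]
The graph $B_i$ is bipartite. By Lemma~\ref{factor}, it has a set $F_i$ of edges with $d_{F_i}(v)=b(v)$ at every inner vertex $v$.

The graph $E_i\setminus F_i$ has degree $t$ at every inner vertex, and $c_i$ is a bipartition of it. The graph $F_1\cup\dots\cup F_m$ therefore has degree $k-mt$ at every inner vertex, and $c_0$ is a bipartition of it. Both $t$ and $k-mt$ are positive, and outer vertices have degree at most $1$. By K\"onig's theorem, these $m+1$ graphs can be properly colored with $mt+(k-mt)=k$ colors in total.
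\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Let $C$ be sufficiently large, and put $\sigma=\D-\rho$. The hypothesis and $\sigma\le\D$ give $\D/\mu\ge C^2\log2$. So we may assume that $\D/\mu$ is as large as we need.

We first make the degree even. By Edmonds' theorem~\cite[Chapter 25]{Sch}, a nonnegative vector on the edges is a convex combination of matchings if its sum at each vertex is at most $1$ and its sum over $E(X)$ is at most $(|X|-1)/2$ for each set $X$ of odd size. Since $\rho\le\D$, the constant vector $1/\D$ qualifies. Any matching used in such a combination covers all vertices of degree $\D$. If $\D$ is odd, delete such a matching and put $k=\D-1$; otherwise put $k=\D$. It suffices to color the remaining graph properly with $k$ colors.

Every set $X$ has $|E(X)|\le\rho|X|/2$. A graph has an orientation with out-degrees at most an integer $\ell$ exactly when $|E(X)|\le\ell|X|$ for all $X$~\cite[Chapter 61]{Sch}. So we can fix an orientation with out-degrees at most $(\rho+1)/2$. Call the existing vertices inner, and raise their degrees to $k$ by adding edges directed from new outer vertices of degree $1$. The result is a $(k,\sigma-2)$-graph.

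Next we reduce the multiplicity. If the outer vertices are identified, all degrees become even. Following an Euler tour in each component, we can name a \emph{first} and a \emph{second} end of every edge so that each inner vertex is the first end of $k/2$ edges and the second end of $k/2$ edges. These names are unrelated to the fixed orientation. Let $P_v$ and $Q_v$ be the sets of edges with first end $v$ and with second end $v$, respectively. Define two families of edge sets as follows.
\begin{itemize}
\item For each inner $v$, the family $\mathcal L_1$ contains $P_v$ and the set of edges of $P_v$ directed out of $v$. For each inner $u\ne v$, it also contains the two sets into which $P_v\cap Q_u$ is divided by direction.
\item For each inner $v$, the family $\mathcal L_2$ contains $Q_v$ and the set of edges of $Q_v$ directed out of $v$.
\end{itemize}
Both families are laminar. For an even integer $j>0$, call an edge set $F$ a \emph{$j$-piece} if $|F\cap P_v|=|F\cap Q_v|=j/2$ for all inner $v$, and
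\[
\Bigl||F\cap S|-\frac jk|S|\Bigr|\le3\qquad\text{for all }S\in\mathcal L_1\cup\mathcal L_2 .
\]

The whole edge set is a $k$-piece. If $F$ is a $j$-piece with $j\ge4$, write $j=j_1+j_2$ with $j_1,j_2$ even and in $[j/3,2j/3]$. Apply Lemma~\ref{laminar} on $F$ to the constant vector $j_1/j$. This divides $F$ into a $j_1$-piece and a $j_2$-piece: the required counts on $P_v$ and $Q_v$ are integers and so are met exactly, and each new error is at most $1+\frac23\cdot3=3$.

Put $q=k/\mu$, and keep dividing $j$-pieces with $j\ge3q$. We end with a partition into $j$-pieces, each with $q\le j<3q$, whose values of $j$ add up to $k$. Consider one of them. The edges between two inner vertices form four members of $\mathcal L_1$, so the piece has multiplicity at most $j\mu/k+12\le15$. An inner vertex $v$ has degree $j$ and out-degree at most $(j/k)\dout(v)+6$ in the piece. Hence the piece is a $(j,\sigma')$-graph with
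\[
\sigma'=\frac jk(\sigma-2)-12\ge\frac\sigma\mu-14\ge C\sqrt{q\log(2q)}-14 .
\]
Since $j\log j\le6q\log(2q)$ and $C$ is large, $\sigma'\ge7000\sqrt{j\log j}$. By Lemma~\ref{core}, the piece has a proper $j$-edge-coloring. Using disjoint sets of colors on the pieces gives a proper $k$-edge-coloring.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The proof first controls only the parities of the numbers $d_\alpha(v)$, and then balances their sizes. These two steps are the following statements.

\begin{enumerate}
\item[A.] Let $H$ be a graph, let $w\in V(H)$, and let $T\subseteq V(H)\setminus\{w\}$. Suppose that
\begin{enumerate}
\item[(i)] every vertex of $T$ is adjacent to $w$;
\item[(ii)] $d(v)\equiv k\pmod2$ for $v\in T$, and $d(v)$ is even for $v\notin T\cup\{w\}$;
\item[(iii)] $|\partial(X)|\ge k$ for every $X\subseteq V(H)\setminus\{w\}$ with $|X\cap T|$ odd.
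\end{enumerate}
Then $H$ has a $k$-coloring such that, for every color $\alpha$ and every $v\ne w$, the number $d_\alpha(v)$ is odd if and only if $v\in T$.

\item[B.] Given a $k$-coloring of a graph, there is a $k$-coloring that has, at each vertex $v$, the same number of colors $\alpha$ with $d_\alpha(v)$ odd, and that satisfies $|d_\alpha(v)-d_\beta(v)|\le2$ for all $v,\alpha,\beta$.
\end{enumerate}

Statement A is a packing theorem for $T$-joins. It is proved by splitting off edges and uncrossing tight cuts, a method that goes back to Lov\'asz~\cite{Lov} and Seymour~\cite{Sey79}. Statement B is a parity-preserving form of a theorem of Hilton and de Werra~\cite{HdW82}.

We first deduce Theorem~\ref{main} from A and B. By Lemma~\ref{nec}, we may assume that D and P hold, and we must find a coloring. Call $v$ \emph{narrow} if $f(v)=g(v)+1$. Construct $H$ and $T$ from $G$ by adding a vertex $w$ and treating each $v\in V$ as follows.
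\begin{itemize}
\item If $v$ is not narrow, let $h(v)$ be a bound of $v$ with the smaller slack, and let $s(v)$ be this slack. Join $v$ to $w$ by $s(v)$ edges, and put $v$ in $T$ if and only if $h(v)$ is odd.
\item If $v$ is narrow, let $h(v)$ be its even bound and $s(v)$ the slack of that bound. The odd bound then has slack $k-s(v)$. Add a vertex $v'$, joined to $v$ by $s(v)$ edges and to $w$ by $k-s(v)$ edges. Put $v'$ in $T$, but not $v$.
\end{itemize}
Condition (i) holds because no vertex of $G$ is rigid. Condition (ii) holds because $d_H(v)=d_G(v)+s(v)\equiv kh(v)\pmod 2$ and $d_H(v')=k$.

To check (iii), let $X\subseteq V(H)\setminus\{w\}$ with $|X\cap T|$ odd. If $v'\in X$ and $v\notin X$ for some narrow $v$, then all $k$ edges at $v'$ leave $X$. Otherwise, select a bound for each $v\in X\cap V$: the odd bound if $v$ is narrow and $v'\in X$, and $h(v)$ in every other case. Exactly $|X\cap T|$ of the selected bounds are odd, so their sum is odd. Among the edges added for $v$, the number that leave $X$ is the slack of the selected bound. Let $A$ be the set of vertices for which $f$ is selected, and $B$ the set of the remaining vertices of $X\cap V$. By P,
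\[
|\partial_H(X)|=|\partial_G(A\cup B)|+s^+(A)+s^-(B)\ge k .
\]

Take the coloring given by statement A and restrict it to $G$. From now on, $d_\alpha$ refers to $G$.

\begin{CLA}\label{parity}
For every $v\in V$, at most $s^+(v)$ colors have $d_\alpha(v)\not\equiv f(v)\pmod2$, and at most $s^-(v)$ colors have $d_\alpha(v)\not\equiv g(v)\pmod2$.
\end{CLA}
\begin{proof}
A color with $d_\alpha(v)\not\equiv h(v)\pmod 2$ must appear on one of the $s(v)$ added edges at $v$. This proves the claim for the bound $h(v)$. If $v$ is not narrow, then either its two bounds are equal, or they differ by at least $2$. In the latter case the slacks add up to at least $2k$, so the other bound has slack at least $k$ and there is nothing to prove.

If $v$ is narrow, then every color appears an odd number of times at $v'$, and hence exactly once. So exactly $s(v)$ colors have $d_\alpha(v)$ odd. The other $k-s(v)$ colors have $d_\alpha(v)$ even, and $k-s(v)$ is the slack of the odd bound.
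\end{proof}

Now apply statement B. The new coloring still satisfies Claim~\ref{parity}. Suppose that $d_\alpha(v)\ge f(v)+1$ for some $\alpha$ and $v$. Then every color appears at least $f(v)-1$ times at $v$. By Claim~\ref{parity}, at most $s^+(v)$ colors appear exactly $f(v)-1$ times. Hence $d(v)\ge kf(v)-s^+(v)+1=d(v)+1$, which is impossible. In the same way, $d_\alpha(v)\le g(v)-1$ would give $d(v)\le kg(v)+s^-(v)-1=d(v)-1$. So we have a $(k,g,f)$-coloring. It remains to prove the two statements.

\subsection{Proof of statement B}

Among all $k$-colorings with the prescribed number of odd values $d_\alpha(v)$ at each vertex, choose one that minimizes $\sum_{v,\alpha}d_\alpha(v)^2$. Suppose that $d_\alpha(v)-d_\beta(v)\ge3$ for some $v,\alpha,\beta$.

For each vertex $z$, put $D(z)=|d_\alpha(z)-d_\beta(z)|$. At $z$, form as many disjoint pairs as possible, each consisting of an $\alpha$-edge and a $\beta$-edge. This leaves $D(z)$ \emph{surplus} edges at $z$, all of one color. If $z\ne v$ and $D(z)$ is even, pair the surplus edges at $z$ with one another. Following the pairs divides the edges colored $\alpha$ or $\beta$ into trails. The ends of the trails are the unpaired surplus edges, so there are $D(v)\ge3$ ends at $v$.

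If some trail has both ends at $v$, interchange $\alpha$ and $\beta$ on that trail. Otherwise, interchange them on two trails that each have one end at $v$. A pair of differently colored edges still has one edge of each color. Let $t(z)$ be the number of surplus edges at $z$ that change color. Then $0\le t(z)\le D(z)$ and $t(v)=2$.

If $D(z)$ is even, then $t(z)$ is even, so $d_\alpha(z)$ and $d_\beta(z)$ keep their parities. If $D(z)$ is odd, then exactly one of the two numbers is odd, both before and after the change. So the number of odd values is preserved at every vertex.

The sum $d_\alpha(z)+d_\beta(z)$ is unchanged, while the difference becomes $|D(z)-2t(z)|\le D(z)$. At $v$ it becomes $|D(v)-4|<D(v)$. Thus the sum of squares has decreased, a contradiction.\qed

\subsection{Proof of statement A}

We use induction on the number of edges of $H$. Let $T'$ be whichever of $T$ and $T\cup\{w\}$ has even size. Call a set $X\subseteq V(H)$ \emph{$T$-odd} if $|X\cap T'|$ is odd. The complement of a $T$-odd set is $T$-odd. Applying (ii) and (iii) to the side that avoids $w$, we see that every $T$-odd set $X$ satisfies
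\begin{equation}\label{cuts}
|\partial(X)|\ge k\qquad\text{and}\qquad|\partial(X)|\equiv k\pmod2 .
\end{equation}
In particular, every vertex of $T$ has degree $k$ or at least $k+2$.

\medskip\noindent{\bf Case I: every vertex of $T$ has degree $k$, and every vertex outside $T\cup\{w\}$ is isolated.}

By (i), the subgraph $H[T]$ has maximum degree at most $k-1$. For $X\subseteq T$ of odd size, (iii) gives $2|E(X)|=k|X|-|\partial(X)|\le k(|X|-1)$. For $X\subseteq T$ of even size, $2|E(X)|\le k|X|$. So $H[T]$ has density at most $k$, and by Theorem~\ref{GS} it has a proper $k$-edge-coloring. For each $v\in T$, assign the colors missing at $v$ bijectively to the edges between $v$ and $w$. Every color now appears exactly once at every vertex of $T$, as required.

\medskip\noindent{\bf Case II: some $v\in T$ has $d(v)\ge k+2$, or some $v\notin T\cup\{w\}$ has $d(v)\ge2$.}

Let $F$ be the set of edges at $v$, with one edge between $v$ and $w$ omitted if $v\in T$. Then $|F|\ge2$. Fix an edge $e=va$ in $F$. Call a set $X$ \emph{blocking} if it is $T$-odd, $|\partial(X)|=k$, $a\in X$ and $v\notin X$.

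\begin{CLA}\label{union}
The union of two blocking sets is blocking.
\end{CLA}
\begin{proof}
Let $X$ and $Y$ be blocking. Suppose that $X\cap Y$ is not $T$-odd. Then $X\setminus Y$ and $Y\setminus X$ are both $T$-odd. The edge $e$ joins $X\cap Y$ to the complement of $X\cup Y$, so
\[
|\partial(X\setminus Y)|+|\partial(Y\setminus X)|\le|\partial(X)|+|\partial(Y)|-2=2k-2,
\]
contrary to~\eqref{cuts}. Hence $X\cap Y$ is $T$-odd, and so is $X\cup Y$. By submodularity, $|\partial(X\cap Y)|+|\partial(X\cup Y)|\le2k$. Now~\eqref{cuts} gives $|\partial(X\cup Y)|=k$.
\end{proof}

\begin{CLA}\label{mate}
There is an edge $e'=vb$ in $F\setminus\{e\}$ such that no blocking set contains $b$.
\end{CLA}
\begin{proof}
This is clear if there is no blocking set. Otherwise, the union $Z$ of all blocking sets is blocking by Claim~\ref{union}. Since $a\in Z$, it is enough to show that some edge of $F$ has no end in $Z$. Suppose not. If $v\in T$, then $|\partial(Z)|\ge|F|\ge k+1$, a contradiction. If $v\notin T$, then $Z\cup\{v\}$ is $T$-odd and $|\partial(Z\cup\{v\})|=k-d(v)<k$, contrary to~\eqref{cuts}.
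\end{proof}

Obtain $H'$ from $H$ by deleting $e$ and $e'$ and, if $a\ne b$, adding a new edge $ab$. Then $H'$ has fewer edges than $H$. It satisfies (i) by the definition of $F$, and it satisfies (ii) because all degrees keep their parities.

For (iii), let $X$ be $T$-odd. Taking the complement if necessary, assume that $v\notin X$. The size of $\partial(X)$ changes only if $a,b\in X$, and then it drops by $2$. In that case $X$ is not blocking, by Claim~\ref{mate}, so $|\partial_H(X)|\ge k+2$ by~\eqref{cuts}. Thus $H'$ satisfies (iii).

By induction, $H'$ has a coloring as in statement A. Give both $e$ and $e'$ the color of the new edge $ab$, or any one common color if $a=b$. No number $d_\alpha(z)$ changes parity, so this is the required coloring of $H$. This proves statement A, and with it Theorem~\ref{main}.\qed

\begin{REM}
Conjecture~\ref{con:D} remains open. Theorem~\ref{sparse} needs a gap of order $\sqrt{\D\log\D}$ between $\rho$ and $\D$ for simple graphs, where the conjecture asks for a gap of $1$. It gives no information when $\mu$ exceeds a certain constant fraction of $\D$. Both restrictions come from the random bipartitions in Lemma~\ref{core}, which divide the edges at a vertex evenly only up to a sampling error.
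\end{REM}

\end{document}
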